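\documentclass[aps,preprint,groupedaddress]{revtex4}
\usepackage{amsmath}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Universality and lifetime of tip-splitting in the idealized Saffman-Taylor problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that, at zero surface tension, tip-splitting near a generic cusp of a Hele-Shaw bubble obeys a scaling law which is independent of the global shape of the bubble. We obtain this law for general localized perturbations, compute the lifetime of the basic split, and construct bubbles which split infinitely often in finite time.
\end{abstract}

\maketitle

Many patterns grown far from equilibrium, such as electro-deposits, discharge channels, and fingers of air driven into oil, are built by one step performed over and over: a tip advances, flattens and divides. A theory of these patterns needs to know how much of this step is determined locally, and how much is inherited from the pattern as a whole.

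The question can be posed sharply for Saffman-Taylor (ST) flow without surface tension. This idealized problem conserves the harmonic moments \cite{Richardson}. Some of its solutions split and remain smooth forever \cite{MD}, the splitting being driven by singularities of the conformal map which approach the contour \cite{Tanveer,BST}. Many others end in a cusp \cite{SB,Howison}. The approach to the cusp is described by self-similar local solutions \cite{TWZ}, and continuations through singularities have been sought by changing the topology or by admitting shocks \cite{BAZW,LTW}. On the rigorous side, polynomial solutions are known to be stable under analytic perturbations on intervals which end before the cusp \cite{Lin}, and domains whose Schwarz function has a single pole have been classified \cite{GM}.

Bettelheim and Agam \cite{BA} found a formula for splitting at the cusp itself. They expanded, to leading order, a bubble with two real Miwa variables (simple poles of the Schwarz function in the fluid). The result was a family of contours labeled by one asymmetry parameter $\phi$, and they suggested that this family is universal. Its symmetric members also occur as static quadrature domains in \cite{Karp}. To our knowledge the suggestion has not been proved, and the lifetime of the contours has not been determined. Here we prove universality for every analytic bubble which forms a single generic cusp, and for perturbations with arbitrary localized singularities.

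To state the results, let $z=f(p,t)$ map the half plane $\re p>0$ onto the viscous fluid, with $p=1$ sent to infinity, and let $\pi t$ be the area of the bubble. We also use $\zeta=(1+p)/(1-p)$, so that the contour is $p=is$, or $|\zeta|=1$. We call $f$ \emph{regular} if it is analytic across the contour and is one-to-one, with $f_\zeta\neq0$, on $|\zeta|\ge1$. An evolution through regular maps is called \emph{smooth}.

Take any evolution which is smooth for $t_1\le t<t_0$ and ends in a \emph{single generic cusp}. By this we mean that the maps converge, uniformly near the unit circle, to a map $f_0$ which is one-to-one on $|\zeta|\geq1$ and has just one critical point there. After a rotation of $\zeta$ and a similarity of the $z$-plane, this point is $p=0$ and
\begin{equation}
f_0(p)=p^2+\kappa p^3+\cdots,\qquad k\equiv-\re\kappa>0 . \label{cusp}
\end{equation}
The harmonic moments are encoded in a conserved function $W_0(z)$, defined below. We replace it by
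\begin{equation}
W_\epsilon(z)=W_0(z)+\epsilon^2\omega(z/\epsilon^2),\qquad \omega(Z)=\frac{\mu}{Z}+O(Z^{-2}), \label{pert}
\end{equation}
where $\omega$ is any function analytic outside a compact set $K$. At time $t_1$ this moves the contour by only $O(\epsilon^4)$. Let $f_\epsilon$ be the perturbed evolution, and $T_\epsilon$ the time at which it ceases to be smooth. Our main result is the following.

(A) \emph{If $\re\mu>0$, there are profiles $F(P,\tau)$, $0<\tau<\tau_c$, which depend on $\omega$ alone and have the following property. For $\tau$ in any closed subinterval, and $\epsilon$ small, $f_\epsilon$ is smooth from $t_1$ up to $t_0+\epsilon^3\tau$. With a suitable rotation of $\zeta$,}
\begin{equation}
\epsilon^{-2}f_\epsilon(\epsilon P,\,t_0+\epsilon^3\tau)=F(P,\tau)+O(\epsilon), \label{limit}
\end{equation}
\emph{uniformly in that subinterval and for bounded $P$ with $\re P\ge0$. For $N$ Miwa variables, $\omega=\sum_j\mu_j/(Z-q_j)$, the profile is}
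\begin{equation}
\begin{gathered}
F=P^2+U-\sum_{j=1}^N\frac{a_j}{P+w_j},\\
F(\bar w_j)=q_j,\qquad \bar a_jF'(\bar w_j)=\mu_j,\qquad 2\re\sum_j a_j=\tau ,
\end{gathered}\label{miwa}
\end{equation}
\emph{with $U$ real and $\re w_j>0$. If the profile ends in a single generic cusp then so does the bubble, and}
\begin{equation}
T_\epsilon=t_0+\tau_c\,\epsilon^3+O(\epsilon^4). \label{delay}
\end{equation}

For $N=1$ and real $\mu$, Eq.~(\ref{miwa}) is the formula of \cite{BA}, with $z\to-z$. (The expression listed for $w_\phi$ in the preprint of \cite{BA} equals our $w^2$.) Three further statements complete the picture.

(B) \emph{If $\re\mu<0$, the evolution breaks down early, while the tip is still far from the perturbation on the scale $\epsilon^2$. The breakdown time is}
\begin{equation}
T_\epsilon=t_0-\frac{15k}{4}\left(\frac{|\re\mu|\,\epsilon^4}{3k}\right)^{4/5}\left[1+O(\epsilon^{2/5})\right]. \label{early}
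\end{equation}

(C) \emph{For $N=1$ and $\re\mu>0$, the lifetime $\tau_c$ is finite. The profile ends in a single generic cusp, except possibly when $\im q=\sqrt3\,\im\sqrt\mu$, where there may be two. For $\mu>0$ and $\phi=\im q/\sqrt\mu$, the lifetime is given by}
\begin{equation}
\phi^2=\frac{3(1-y)^4}{(3y-1)(1+y)^3},\qquad
\tau_c^4=\frac{2^{14}\mu^3}{27}\,\frac{(3y-1)y^3}{(1+y)^9},\qquad \frac13<y\le1 . \label{life}
\end{equation}
\emph{At $\phi=0$ the profile ends in two cusps whose axes form the angle $2\arctan\frac12$, and $T_\epsilon=t_0+(4\mu/3)^{3/4}\epsilon^3+o(\epsilon^3)$.}

(D) \emph{Let $\phi_1,\phi_2,\dots$ be nonzero real numbers. Arbitrarily close to the given initial contour there is an analytic one whose smooth evolution passes, in finite time, through infinitely many episodes of the form (\ref{limit}). The $n$-th episode follows the $N=1$ profile with positive weight and asymmetry $\phi_n$, to any prescribed accuracy on any prescribed compact range of $(P,\tau)$.}

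We first put the ST problem in a form which remains meaningful at a cusp. Let $f^*(p)=\overline{f(-\bar p)}$. This function equals $\bar f$ on the contour, so it is the Schwarz function composed with $f$. For a variation $\delta f$ define
\[
J[\delta f]=\zeta\left(\delta f^*f_\zeta-\delta f\,f^*_\zeta\right).
\]
On the contour $J=2\re(\overline{\delta f}\,\zeta f_\zeta)=(1-p^2)\re(\overline{\delta f}f_p)$, and the mean of $J$ over the unit circle is $\delta t$. The equation of motion is $J[f_t]=1$ \cite{GV}. The \emph{rotations} $\delta f=ic\zeta f_\zeta$, with $c$ real, only reparametrize the contour.

By Richardson's theorem \cite{Richardson}, the function
\[
W(z)=\frac1{2\pi i}\oint_{|\zeta|=1}\frac{f^*\,df}{f-z},\qquad z\ \text{in the bubble},
\]
does not change in time. Moving the circle outwards shows that $W$ is analytic in a neighborhood of the closed bubble, and this is also true for $f_0$. It is characterized by the property that $f^*-W(f)$ continues analytically to $|\zeta|>1$ and vanishes at infinity. Thus, on a circle $|\zeta|=R$ with $R$ slightly larger than one,
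\begin{equation}
\left[f^*-W(f)\right]_+=0, \label{moment}
\end{equation}
where $[\;]_+$ retains the nonnegative powers of $\zeta$.

We give $f=\sum_{n\le1}c_n\zeta^n$ the norm $\sum|c_n|R^{-n}$. Functions on a circle are normed by the sum of the moduli of their Fourier coefficients. The left side of (\ref{moment}) is then real analytic in $f$. The map $f\mapsto[f^*]_+$ is onto, with a kernel of real dimension two. The derivative of the other term is compact, because $|\zeta|=R$ lies inside the domain of analyticity of $f$. The linearization of (\ref{moment}) is therefore a Fredholm operator of real index two.

One observation will be used repeatedly. Suppose that near some circle $f^*=W(f)+A$ and $\delta f^*=W'(f)\delta f+\delta A$. Then $W$ drops out of $J$:
\[
J=\zeta(\delta A\,f_\zeta-\delta f\,A_\zeta).
\]
So $J$ continues analytically to the side of the circle on which $A$ and $\delta A$ do. In the case of (\ref{moment}), $J$ is analytic and bounded in all of $|\zeta|\ge1$. Being real on the unit circle, it is constant:
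\begin{equation}
J[\delta f]=\delta t. \label{bracket}
\end{equation}
This argument does not require $f$ to be regular. If $f$ is regular and $\delta t=0$, then $\delta f/(\zeta f_\zeta)$ is analytic outside the circle and imaginary on it, so $\delta f$ is a rotation. By the implicit function theorem, a regular bubble is locally determined by $(W,t)$ and depends on them analytically. This is the classical local solvability of the inverse potential problem \cite{Cher}. It gives the uniqueness of smooth evolutions. It also shows that $f_\epsilon$ stays within $O(\epsilon^4)$ of the unperturbed evolution on every closed interval before $t_0$.

Equation (\ref{bracket}) reduces the question of smoothness to the sign of a single function, as follows. \emph{Let $f(\cdot,\sigma)$, $\sigma_1\le\sigma\le\sigma_2$, be a smooth family of maps, analytic across the contour, with $J[f_\sigma]=dt/d\sigma$. Suppose that $f$ is regular at $\sigma_1$ and that $dt/d\sigma>0$ for $\sigma<\sigma_2$. Then the family is a smooth evolution for $\sigma<\sigma_2$, and is one-to-one on $|\zeta|\ge1$ at $\sigma_2$. If $dt/d\sigma=0$ at $\sigma_2$, and $f_\sigma$ is not a rotation there, then $f_\zeta$ vanishes somewhere on the contour.}

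To prove this criterion, note that regularity is an open condition. Let $\sigma_*$ be the first value at which it fails, or $\sigma_2$ if there is none. By Hurwitz's theorem $f(\cdot,\sigma_*)$ is univalent in $|\zeta|>1$. Hence two distinct points with a common image $z$ must both lie on the circle. Neither is a critical point, since the fluid fills a full angle at the image of such a point. We may therefore follow both solutions of $f(\zeta,\sigma)=z$ to smaller $\sigma$. They obey $d\log\zeta/d\sigma=-f_\sigma/(\zeta f_\zeta)$, whose real part is nonpositive on the circle. So both remain in $|\zeta|\ge1$, contradicting regularity before $\sigma_*$. Thus $f(\cdot,\sigma_*)$ is one-to-one. If $\sigma_*<\sigma_2$, then $J>0$ also excludes zeros of $f_\zeta$ on the circle, which makes $f$ regular at $\sigma_*$, a contradiction. The last assertion follows from the remark after (\ref{bracket}).

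We now separate the tip from the rest of the bubble. Let $\rho$ be a small scale, let $\Gamma$ be a circle in $\re P>0$, and write
\[
f=g+h,\qquad h(p)=\rho^2H(p/\rho),\qquad F(P)=\rho^{-2}f(\rho P).
\]
Here $g$ belongs to the space introduced above. The function $H^*$ is analytic outside $\Gamma$, vanishes at infinity, and has finite norm on $\Gamma$. We define $a$ by $H=-a/P+O(P^{-2})$. With $\eta=\epsilon/\rho$ and $\omega_\eta(Z)=\eta^2\omega(Z/\eta^2)$, we impose
\begin{align}
\left[f^*-W_0(f)\right]_+&=0\qquad\qquad\ \ \text{on }|\zeta|=R, \label{outer}\\
H^*&=\left[\omega_\eta(F)\right]_-\quad\text{on }\Gamma, \label{inner}
\end{align}
where $[\;]_-$ is the part which is analytic outside $\Gamma$ and vanishes at infinity. Solutions are analytic across both circles, because $W_0(f)$ and $\omega_\eta(F)$ are.

The second equation says that $f^*-\epsilon^2\omega(f/\epsilon^2)$ is analytic inside $\rho\Gamma$. The observation above thus removes the singularities of $J$ inside $\rho\Gamma$, as well as those in $|\zeta|\geq R$. Consequently (\ref{bracket}) holds along every curve of solutions with fixed $\epsilon$. If $f$ is regular and the preimage of $\epsilon^2K$ lies inside $\rho\Gamma$, the two equations state that the conserved function of $f$ is $W_\epsilon$.

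The advantage of this form is that $h$ enters (\ref{outer}) only at a fixed distance from $p=0$. There $h=-\rho^3a/p+O(\rho^4\|H\|)$ is small, and is analytic in $(\rho,H)$ even at $\rho=0$. Consider the linearization of (\ref{outer}) in $g$, at $g=f_0$ and $h=0$. For an element of its kernel, $J$ is constant and vanishes at the cusp. So $\delta g/(\zeta f_{0\zeta})$ is imaginary on the contour and has at most a simple pole, at $p=0$. By reflection,
\[
\delta g=(1-p^2)f_0'(p)\left(\frac{c}{p}+ic'\right)=2c+(3\kappa c+2ic')p+\cdots ,
\]
with $c$ and $c'$ real. Since the index is two, the linearization is onto and its kernel is exactly this plane. We may therefore add the conditions
\[
\re g(0)=u,\qquad \im g_p(0)=0,
\]
and solve (\ref{outer}) by the implicit function theorem. The solution is locally unique and real analytic in $(u,\rho,H)$:
\begin{equation}
g=f_0+ug_1+O(u^2+\rho^3\|H\|),\qquad g_1=1-\tfrac32kp+O(p^2). \label{g}
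\end{equation}
No nonzero variation within this family is a rotation. Indeed, a rotation of $f$ has $\delta g=ic\zeta g_\zeta+\text{const}$. Then $\im\delta g_p(0)=\frac c2\re g_{pp}(0)$, which vanishes only for $c=0$.

Next we compute the time. For $H=0$, Eq.~(\ref{bracket}) at $p=0$ gives
\[
dt/du=g_p(0)=-\tfrac32ku+O(u^2).
\]
When $u>0$, $g_p$ has a zero in $\re p>0$. By local uniqueness, the branch $u<0$ is therefore the unperturbed evolution.

For general $H$, we move the circle in $t=\frac1{2\pi i}\oint f^*df$ from $|\zeta|=1$ to $|\zeta|=R$. This changes the integral by $\frac{\rho^4}{2\pi i}\oint_\Gamma H^*dF=O(\rho^4\|H\|)$. The first variation of the new integral is the mean of $J$. Take the variation of $f_0$ which consists of $\delta h=-a/p$ and the accompanying $\delta g$. The poles of $\delta f$ and $\delta f^*$ at $p=0$ are canceled by the zeros of $f_0'$ and $(f_0^*)'$, so $J$ is again constant. Its value at $p=0$ is $2\re a$. Putting $u=\rho^2U$, we arrive at
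\begin{align}
F&=P^2+U+H+O(\rho), \label{F}\\
t&=t_0+\rho^3\left[2\re a-\tfrac34k\rho U^2+O(\rho^3+\rho\|H\|)\right]. \label{t}
\end{align}
For bounded $P$, $U$ and $H$, the remainders are real analytic in $(\rho,U,H)$, including at $\rho=0$. They may therefore be differentiated. All dependence on the global shape is now contained in terms which vanish with $\rho$, and only (\ref{inner}) remains to be solved.

Let us first follow the finger while its distance from the origin is large compared with $\epsilon^2$. We set $U=-1$, so that this distance is about $\rho^2$, and take for $\Gamma$ the circle $|P-1|=\frac12$. For $Z$ away from zero, $\omega_\eta=\eta^4\mu/Z+O(\eta^6)$ is analytic in $\eta$. At $\rho=\eta=0$, Eq.~(\ref{inner}) reads $H^*=0$. Hence it has a unique small solution, analytic in $(\rho,\eta)$, for $\rho\le\rho_0$ and $\eta\le\eta_0$. Taking the residue of $\mu/(P^2-1)$ at $P=1$ gives
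\[
H=-\eta^4\left[\frac{\bar\mu}{2(P+1)}+O(\rho+\eta^2)\right].
\]
We insert this in (\ref{t}), and differentiate with respect to $u=-\rho^2$ at fixed $\epsilon=\rho\eta$:
\begin{align}
t-t_0&=\rho^3\left[\eta^4\re\mu-\tfrac34k\rho+O(\rho^3+\rho\eta^4+\eta^6)\right], \label{cross1}\\
\frac{dt}{du}&=\frac\rho2\left[\eta^4\re\mu+3k\rho+O(\rho^3+\rho\eta^4+\eta^6)\right]. \label{cross2}
\end{align}
These formulas hold throughout $\epsilon/\eta_0\le\rho\le\rho_0$, with $\rho_0$ and $\eta_0$ small but independent of $\epsilon$.

At $\rho=\rho_0$ and for small $\epsilon$, the map is close to a regular unperturbed one, so it is regular. Since $F(\Gamma)$ winds once around the origin, the preimage of $\epsilon^2K$ lies inside $\rho\Gamma$. The conserved function is thus $W_\epsilon$, and the map coincides with $f_\epsilon$. By the criterion, the family continues to coincide with $f_\epsilon$ for as long as $dt/du>0$.

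If $\re\mu<0$, the first zero of (\ref{cross2}) lies at
\[
\rho^5=\frac{|\re\mu|\,\epsilon^4}{3k}\left[1+O(\epsilon^{2/5})\right].
\]
Here $\eta=O(\epsilon^{1/5})$, so the expansion applies, and $\rho^2\gg\epsilon^2$. The criterion shows that the evolution breaks down at this point. Substitution in (\ref{cross1}) gives (\ref{early}) and proves (B). If $\re\mu>0$, the two leading terms of (\ref{cross2}) are positive and dominate the remainder. The evolution is then smooth all the way to $\eta=\eta_0$.

From here on $\re\mu>0$ and $\rho=\epsilon$. We write $t=t_0+\epsilon^3\tau$. At $\epsilon=0$, Eqs.~(\ref{inner}), (\ref{F}) and (\ref{t}) become
\begin{equation}
F=P^2+U+H,\qquad H^*=[\omega(F)]_-,\qquad \tau=2\re a . \label{local}
\end{equation}
The preceding solution, taken at $\rho=0$ and rescaled, solves (\ref{local}) with $U=-\eta^{-2}$ and $\tau=\eta\re\mu+O(\eta^3)$. This defines $F(P,\tau)$ for small $\tau$. It is a limit of univalent maps, and so is univalent in $\re P>0$.

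The argument which led to (\ref{bracket}) applies to (\ref{local}). Reading off the constant at $P=\infty$, we obtain
\begin{equation}
\re\left(\overline{\delta F}\,F'\right)=\delta\tau\qquad\text{for }\re P=0. \label{bracket2}
\end{equation}
In particular $F'\ne0$ on the axis when $\tau$ is small. Suppose that $F'\neq0$ in the closed half plane and that $\delta\tau=0$. Then $\delta F/F'$ is analytic, imaginary on the axis, and zero at infinity, so $\delta F=0$. The linearization of (\ref{local}) at fixed $\tau$ is Fredholm of index zero, and is therefore invertible.

We continue the profile in $\tau$ for as long as $F'\ne0$ in the closed half plane and the contour avoids $K$. This defines $\tau_c$ and selects the branch meant in (A). On a closed subinterval of $(0,\tau_c)$ a single circle $\Gamma$ encloses all the preimages of $K$, and the equations do not depend on which such circle is used. We enlarge the subinterval, if necessary, so that it overlaps the range $\eta\le\eta_0$.

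The implicit function theorem now gives, for small $\epsilon$, a solution of (\ref{inner}) and (\ref{t}) within $O(\epsilon)$ of the profile, uniformly on this subinterval. By local uniqueness it extends the family constructed before. Its parameter is the time itself, so the criterion shows that it is the smooth evolution $f_\epsilon$. This proves (\ref{limit}). When $\omega$ is a sum of simple poles, evaluating $[\omega(F)]_-$ by residues at the points $\bar w_j=F^{-1}(q_j)$ gives (\ref{miwa}).

We say that the profile ends in a single generic cusp if, as $\tau\to\tau_c$, it converges to a solution of (\ref{local}) with two properties. The contour still avoids $K$. Moreover $F'$ has just one zero $is_0$ in the closed half plane, this zero is simple, and $\re(F'''/F'')<0$ there. At such a solution (\ref{bracket2}) forces $\delta\tau=0$, and reflection gives
\[
\delta F=\delta U\,\frac{F'(P)}{2(P-is_0)} .
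\]
The linearization at fixed $U$ is thus invertible, and the nearby solutions form a curve with coordinate $U$. Differentiating (\ref{bracket2}) along this curve, at $P=is_0$, we find at the cusp
\[
\frac{d\tau}{dU}=0,\qquad \frac{d^2\tau}{dU^2}=\frac{|F''|^2}{8}\re\frac{F'''}{F''}<0 .
\]
A nondegenerate maximum persists under perturbation. For small $\epsilon$ there is a nearby curve of solutions, which contains $f_\epsilon$ at slightly earlier times, and on which $t$ has a maximum $t_0+\tau_c\epsilon^3+O(\epsilon^4)$. By the criterion, $f_\epsilon$ follows this curve up to the maximum, where it is one-to-one and has a critical point on the contour. This gives (\ref{delay}).

To locate the critical point, fix a large $M$. For $|P|\le M$, the only possibility is the simple zero near $is_0$, where the sign of $\re(F'''/F'')$ persists. For $M\epsilon\le|p|\ll1$ we have $f_p=2p\,[1+O(|p|+\epsilon+M^{-3})]\neq0$. Elsewhere $f$ is close to $f_0$, which has no other critical point. The bubble therefore ends in a single generic cusp, and (A) is proved.

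We turn to the case of one Miwa variable. With $w=\alpha+i\beta$ and $b=a/(2\alpha)=b_1+ib_2$, Eq.~(\ref{miwa}) reads
\begin{equation}
q=\bar w^2+U-b,\qquad \bar\mu=4\alpha bw+|b|^2,\qquad \tau=4\alpha b_1 . \label{one}
\end{equation}
Eliminating $\beta$ by means of $\im q=-2\alpha\beta-b_2$ gives
\begin{equation}
\re\mu=4\alpha^2b_1+b_1^2+3b_2^2+2b_2\im q . \label{bound}
\end{equation}
Since $b_1>0$, both $b$ and $\alpha^2b_1$ are bounded. Hence $\tau^2=16\alpha^2b_1^2$ is bounded, and $\tau_c$ is finite. For $\tau$ away from zero, the same relation bounds $b_1$ from below. This bounds $\alpha$ from both sides, and then bounds $\beta$ and $U$. Being bounded algebraic functions of $\tau$, the parameters converge as $\tau\to\tau_c$.

By (\ref{limit}) the profiles are univalent in $\re P>0$, and so is their limit. The limit takes the value $q$ at the interior point $\bar w$, so its contour avoids $q$. The only remaining obstruction to continuation is a zero $is$ of $F'$ on the axis.

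Under a change of scale $q$, $\tau$ and $\mu$ behave as $\alpha^2$, $\alpha^3$ and $\alpha^4$, so we may set $\alpha=1$ at the final time. Write $V=w+is=1+ix$ and $n=xs$. The condition $F'(is)=0$ gives $a=-2isV^2$. Hence $\tau_c=8n$, so that $n>0$, and
\[
F'(P)=\frac{2(P-is)\left[P^2+(V+w)P+V^2\right]}{(P+w)^2}.
\]
At $P=is$ the quadratic equals $V(V+2is)\ne0$, so the zero is simple. At this point
\[
\re\frac{F'''}{F''}=\re\frac{-6is}{V(V+2is)}=-\frac{12(s^2+n)}{|V(V+2is)|^2}<0 .
\]
Thus every cusp of the profile is generic.

The roots $r_1,r_2$ of any quadratic $P^2+c_1P+c_0$ satisfy
\[
\re r_1\,\re r_2\,|r_1+\bar r_2|^2=\re c_1\,\re(c_1\bar c_0)-(\im c_0)^2 .
\]
In our case the right side equals $4(1-n)$, and $\re(r_1+r_2)=-2$. Neither root lies in $\re P>0$. Therefore $0<n\le1$, and there is a second cusp exactly when $n=1$.

Substituting $a=-2isV^2$ and $w=V-is$ in (\ref{one}), we find
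\begin{equation}
\bar\mu=-isV^3(4-n-3is),\qquad \im q=3s-(2+n)x . \label{final}
\end{equation}
For $n=1$ these become $\sqrt\mu=\sqrt3\,[2+i(1-x^2)/x]$ and $\im q=3(1-x^2)/x$. So two cusps require $\im q=\sqrt3\,\im\sqrt\mu$.

In general (\ref{final}) gives $\im\mu=4s(1-3x^2+2n)$. For real $\mu$ we thus have $n=(3y-1)/2$, where $y=x^2$ lies in $(\frac13,1]$, and
\[
\mu=\frac{3(3y-1)(1+y)^3}{4y},\qquad \im q=-\frac{3(1-y)^2}{2x},\qquad \tau_c=4(3y-1).
\]
Forming scale invariant ratios yields (\ref{life}). The expression for $\phi^2$ decreases strictly from infinity to zero on this interval, so $y$ is determined by $\phi$.

At $\phi=0$ the profile is symmetric, and $a$ and $w$ are real. With $\chi=a/w^3$ we have $\mu=w^4\chi(8+\chi)/4$ and $\tau=2\chi w^3$, so $\chi$ grows from $0$ to $4$. The forward coordinate of the contour is
\[
\re F(is)=U-s^2-\frac{aw}{w^2+s^2}.
\]
It has two maxima once $\chi>1$, that is, for $\tau>2(4\mu/9)^{3/4}$. By continuity, two fingers also appear for small nonzero $\phi$. At $\chi=4$ the fingers end in cusps at $P=\pm iw$, where $F''=4\pm2i$. A cusp points in the direction of $F''$, which gives the angle stated in (C).

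Equation (\ref{delay}) does not cover this double cusp, so we estimate $T_\epsilon$ separately. The bound $T_\epsilon\ge t_0+\tau_c\epsilon^3-o(\epsilon^3)$ follows from (A). Near the final profile, a solution of (\ref{inner}) has an $H$ with one simple pole, and obeys (\ref{one}) up to $O(\epsilon)$. Then (\ref{bound}) gives
\[
\tau^2=4b_1\left(\mu-b_1^2-3b_2^2\right)+O(\epsilon).
\]
The main term has a strict local maximum, $\tau_c^2=(4\mu/3)^{3/2}$, at the final value $b=\sqrt{\mu/3}$. The pair $(b,\tau)$ determines the other parameters up to $O(\epsilon)$. So a solution which comes close enough to the final profile cannot leave a fixed small neighborhood of it while $\tau$ increases.

At regular solutions in this neighborhood the linearization at fixed $t$ is invertible, by (\ref{bracket}) and the exclusion of rotations. Hence $f_\epsilon$ remains among these solutions for as long as it is smooth. It follows that $T_\epsilon\le t_0+\tau_c\epsilon^3+O(\epsilon^4)$, which completes the proof of (C).

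The cascade (D) is possible because, for $\phi\neq0$, the bubble ends in a cusp of the same kind as the one we started from. Suppose that $n-1$ Miwa variables have been added, and that the evolution ends at time $T_{n-1}$ in a single generic cusp at $z_{n-1}$. In the frame (\ref{cusp}) of this cusp, add the perturbation $\omega=1/(Z-i\phi_n)$ with a small $\epsilon_n$. Its weight is positive in the original frame as well, since a similarity multiplies residues of the Schwarz function by a positive number. By (A) and (C), the new evolution displays the $n$-th episode with half the prescribed error. It ends in a single generic cusp at a point $z_n=z_{n-1}+O(\epsilon_n^2)$, at a time $T_n>T_{n-1}$ with $T_n-T_{n-1}=O(\epsilon_n^3)$.

Choose $t_n'\in(T_{n-1},T_n)$ later than the prescribed range of this episode. Choose also a neighborhood $D_n$ of the closed bubble at time $t_n'$, whose closure excludes $z_n$. By the local solvability of (\ref{moment}), there is a $d_n>0$ with the following property. Any analytic change of $W$ smaller than $d_n$ on $D_n$ keeps the evolution smooth up to $t_n'$, and keeps the $n$-th episode within the prescribed error.

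We take the later $\epsilon_m$ so small that their poles stay outside the closure of $D_n$, and that the $m$-th pole contributes less than $2^{-m}d_n$ on $D_n$. This imposes finitely many conditions on each $\epsilon_m$. We may also require that $T_m$ be bounded, and that the total change of the initial contour be as small as we wish. The series of poles then converges on every $D_n$. The resulting evolution is smooth for all $t<\lim T_n$ and contains every episode. This proves (D).

We can now say in what sense tip-splitting is universal. The global shape of the bubble, and even the coefficient $\kappa$ of the cusp, affect (\ref{limit}) only through the error term. The fine structure of the perturbation is also irrelevant. Since $\omega$ enters only through its values away from $K$, it may depend on $\epsilon$, provided that it converges locally uniformly there; the error in (\ref{limit}) then becomes $o(1)$. In particular, a cluster of Miwa variables which shrinks to a point, and has bounded total absolute weight, acts as one variable whose weight is the limiting sum.

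On the other hand, $\omega$ can be recovered from a single contour of the profile, as the singular part of its Schwarz function. After dilations and translations along the finger are removed, $N$ Miwa variables leave $4N-2$ real parameters. Even one variable leaves two, the asymmetry and the phase of its weight. The one-parameter family of \cite{BA} is therefore the universal limit for a single positive weight, but it does not exhaust the possible limits.

Our analysis leaves out the borderline case $\re\mu=0$, and bubbles which form several cusps at once. For the latter reason the cascade follows only one daughter finger in each generation. We have determined how the profile ends only for $N=1$. Finally, surface tension has been neglected throughout, so the results can describe an experiment only while the splitting scale $\epsilon^2$ is large compared with the capillary cutoff.

\begin{thebibliography}{99}
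\bibitem{Richardson} S. Richardson, J. Fluid Mech. \textbf{56}, 609 (1972).
\bibitem{MD} M. B. Mineev-Weinstein and S. P. Dawson, Phys. Rev. E \textbf{50}, R24 (1994).
\bibitem{Tanveer} S. Tanveer, Phil. Trans. R. Soc. Lond. A \textbf{343}, 155 (1993).
\bibitem{BST} G. Baker, M. Siegel and S. Tanveer, J. Comput. Phys. \textbf{120}, 348 (1995).
\bibitem{SB} B. Shraiman and D. Bensimon, Phys. Rev. A \textbf{30}, 2840 (1984).
\bibitem{Howison} S. D. Howison, SIAM J. Appl. Math. \textbf{46}, 20 (1986).
\bibitem{TWZ} R. Teodorescu, P. Wiegmann and A. Zabrodin, Phys. Rev. Lett. \textbf{95}, 044502 (2005).
\bibitem{BAZW} E. Bettelheim, O. Agam, A. Zabrodin and P. Wiegmann, arXiv:nlin/0505027.
\bibitem{LTW} S.-Y. Lee, R. Teodorescu and P. Wiegmann, arXiv:0811.0635.
\bibitem{Lin} Y.-L. Lin, arXiv:1005.3892, Theorem 1.1.
\bibitem{GM} A. J. Graven and N. G. Makarov, arXiv:2509.03777.
\bibitem{BA} E. Bettelheim and O. Agam, J. Phys. A \textbf{39}, 1759 (2006); arXiv:nlin/0404042.
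\bibitem{Karp} L. Karp, arXiv:1309.7060, Example 4.4.
\bibitem{GV} B. Gustafsson and A. Vasil'ev, \emph{Conformal and Potential Analysis in Hele-Shaw Cells} (Birkh\"auser, Basel, 2006).
\bibitem{Cher} V. G. Cherednichenko, \emph{Inverse Logarithmic Potential Problem} (VSP, Utrecht, 1996).
\end{thebibliography}

\end{document}
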